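\documentclass[a4paper,reqno]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theorem*}{Theorem}
\newtheorem*{nonstrict}{Theorem \ref{strict}$'$}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\X}{\mathbb X}
\newcommand{\V}{\mathbb V}
\newcommand{\lto}{\nrightarrow}
\newcommand{\tto}{\Rightarrow}
\newcommand{\then}{\mathbin{;}}
\newcommand{\wc}{\circledast}
\newcommand{\aop}{{\rtimes}}
\newcommand{\id}{\mathrm{id}}

\title{Relative monadicity by transposition}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Relative monad, relative adjunction, monadicity, virtual equipment}
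\subjclass[2020]{18D70, 18C15, 18C20, 18A40}

\begin{document}

\begin{abstract}
We give a short proof of the relative monadicity theorem of Arkor and McDermott,
in both its strict and its non-strict form, for a dense root $j$ in an arbitrary
virtual equipment. A cocone for a right $j$-adjoint has a transpose, which is
invertible exactly when the cocone is a $j$-absolute colimit. Inverting the
transpose gives a formula for the algebra structure on the colimit, and the
theorem follows by lifting two cocones. Density is needed at one step only, and
omitting that step characterises strict relative monadicity for an arbitrary
root. We also show that the variant of the theorem involving all $j$-absolute
colimits needs a mild hypothesis on the equipment, which holds in the usual
enriched setting.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A monadicity theorem recognises a category of algebras from the behaviour of its
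forgetful functor. Beck~\cite{Bec66} did this for monads by means of certain
coequalisers, and Par\'e~\cite{Par71} showed that absolute colimits serve equally
well. Relative monads~\cite{ACU15} separate the arities of operations from the
carriers of algebras by means of a functor $j \colon A \to E$, the \emph{root},
and it is Par\'e's formulation that extends to them. Diers~\cite{Die75} and
Lee~\cite{Lee77} obtained this extension for dense and fully faithful functors
$j$. Arkor and McDermott removed the assumption of full faithfulness and worked in
a virtual equipment, thereby covering enriched categories as well. Their main
result is the following.

\begin{theorem*}[{\cite[Theorems 4.7 and 4.7$'$]{AM25}}]
For a dense root $j$, the (non)strictly $j$-monadic tight-cells are precisely the
right $j$-adjoints $r$ whose induced $j$-monad has an algebra object and which
(non)strictly create $j$-absolute $r$-extensions.
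\end{theorem*}

Here an $r$-extension is a pointwise left extension of $r$ along some tight-cell.
Our purpose is to give a simpler proof of this theorem, with the same hypotheses.

\subsection{Relative monadicity via transposition}

The proof in \cite{AM25}, the only one we know at this level of generality, has
three stages. It first lifts $j$-absolute colimits of arbitrary diagrams to the
algebra object, by factoring through left-opcartesian 2-cells. It then identifies
right-morphisms of relative adjunctions with absolute extensions. Finally, it
proves that certain morphisms of resolutions split, and applies this twice. The
non-strict case requires, in addition, results on conservativity and a pseudo
version of the splitting lemma.

We start from the fact that the theorem concerns only colimits of $r$ itself,
and that these can be transposed across the relative adjunction
$\ell \dashv_j r$. If $\eta$ is the unit, a cocone
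$\lambda \colon p \tto E(r, e)$ has the transpose
\[
  \bar\lambda \colon\quad p(\ell, 1) \xrightarrow{\ \lambda(\ell, 1)\ } E(r\ell, e)
  \xrightarrow{\ \eta \then (-)\ } E(j, e).
\]
The cocone is a $j$-absolute colimit exactly when $\bar\lambda$ is invertible. It
is a morphism into an algebra $(e, \aop)$ exactly when
$\aop \circ \bar\lambda = \lambda(\ell, 1)$. So the algebra structure on the
colimit has to be
\[
  \aop = \lambda(\ell, 1) \circ \bar\lambda^{-1}.
\]
The algebra laws and the universal property of the lift are then read off by
substituting along the isomorphism $\bar\lambda$. This proves necessity, and the
uniqueness of the lift gives sufficiency in a few lines. We need no theory of
resolutions or of right-morphisms, no splitting lemma and no conservativity. Apart
from the definitions and the basic calculus of an equipment, the only input is the
Yoneda lemma.

\subsection{Arbitrary roots and arbitrary diagrams}

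Density enters the argument only to show that a cocone with invertible transpose
is a colimit. If we speak of these cocones directly, we obtain necessary and
sufficient conditions for strict monadicity relative to any root
(Theorem~\ref{any-root}). This answers a question raised in
\cite[Remark~4.9]{AM25}.

The theorem has a variant in which all $j$-absolute colimits replace the
$r$-extensions \cite[Corollary~4.8]{AM25}. Sufficiency in this variant is
immediate from the theorem. Necessity holds when $\X$, the ambient equipment, has
enough composites or right lifts (Corollary~\ref{all-colimits}), which covers the
enriched theorem \cite[Theorem~5.2]{AM25}. In an arbitrary virtual equipment it
can fail (Example~\ref{bands}). The main theorem is unaffected.

\subsection{Outline of the paper}

Section~\ref{prerequisites} fixes definitions and notation. The proof occupies
Section~\ref{transposition}, on transposes of cocones, and
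Section~\ref{monadicity}, on monadicity. Section~\ref{diagrams} treats arbitrary
diagrams and is not needed for the main theorem.

\begin{remark}
Several ideas below are due to Arkor and McDermott. The two cocones that we lift,
and the use of the trivial one to obtain a retraction, come from
\cite[Lemma~4.5]{AM25}. For extensions, Lemma~\ref{absolute} is essentially
\cite[Proposition~4.3]{AM25}, which rests on \cite[Lemma~3.23]{AM24}.
Lemma~\ref{canonical} is the free--forgetful adjunction of
\cite[Lemma~6.35]{AM24}. The unique lifting in Proposition~\ref{lifting} is akin
to the universal property of algebra objects with respect to morphisms of relative
adjunctions \cite[\S6]{AM24}. None of these results is assumed here. Our
contribution is the criterion of Lemma~\ref{criterion}, and its use to derive both
directions of the theorem from one formula.
\end{remark}

\section{Formal categorical prerequisites}
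\label{prerequisites}

Fix a virtual equipment $\X$~\cite{CS10}. As in \cite{AM24}, it has tight-cells
($\to$), loose-cells ($\lto$) and 2-cells ($\tto$); restrictions $p(f, f')$ are
chosen strictly functorially; and $B(f, f')$ is a restriction of the loose-identity
on $B$. We compose tight-cells by juxtaposition, and write $\vec q$ for a possibly
empty chain of loose-cells.

All our 2-cells have identities as their tight boundaries. We write a 2-cell
$\phi \colon p_1, \dots, p_n \tto q$ as a term $\phi(x_1, \dots, x_n)$ in
variables $x_i \in p_i$, in the style of \cite{NL22,Nas24}. Substitution of terms
is composition of 2-cells. Variables are never repeated, dropped or reordered, so
an equation between terms is simply an equation between composite 2-cells. A
2-cell and its restrictions are given the same name.

The actions of loose-identities on loose-cells, including composition
$B(f, f'), B(f', f'') \tto B(f, f'')$, are written with a semicolon in
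diagrammatic order. They are associative and unital, and all 2-cells are natural
with respect to them. A tight-cell $r \colon D \to E$ gives a 2-cell
$D(1, 1) \tto E(r, r)$, written $r(h)$, which preserves identities and
composition. For instance, naturality of $\mu \colon p, \vec q \tto E(r, e)$ says
that $\mu(h \then x, \vec z) = r(h) \then \mu(x, \vec z)$.

A 2-cell $p_1, p_2 \tto p$ is \emph{opcartesian} if precomposition with it is a
bijection from 2-cells $\vec q\,', p, \vec q \tto s$ to 2-cells
$\vec q\,', p_1, p_2, \vec q \tto s$, for all $\vec q\,'$, $\vec q$ and $s$. It is
\emph{left-opcartesian} if this holds whenever $\vec q\,'$ is empty. The
\emph{Yoneda lemma} states that, for $\ell \colon A \to D$ and
$p \colon Y \lto D$, the action $D(\ell, 1), p \tto p(\ell, 1)$ is opcartesian
\cite[Theorem~7.16]{CS10}.

\subsection{Colimits and their creation}

\begin{definition}[{\cite[\S3]{AM24}}]
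Let $p \colon Y \lto Z$, $f \colon Z \to E$ and $j \colon A \to E$.
\begin{enumerate}
\item A \emph{$p$-cocone} for $f$ is a pair of $e \colon Y \to E$ and
  $\lambda \colon p \tto E(f, e)$. It is a \emph{colimit} $p \wc f$ if, for all
  $y$ and $\vec q$, the assignment $\epsilon \mapsto \lambda \then \epsilon$ is a
  bijection from 2-cells $\vec q \tto E(e, y)$ to 2-cells
  $p, \vec q \tto E(f, y)$.
\item The colimit is \emph{$j$-absolute} if the 2-cell $E(j, f), p \tto E(j, e)$
  given by $g \then \lambda(x)$ is left-opcartesian.
\item $j$ is \emph{dense} if, for all $e$, $y$ and $\vec q$, sending
  $\epsilon(\vec z)$ to $g \then \epsilon(\vec z)$ is a bijection from 2-cells
  $\vec q \tto E(e, y)$ to 2-cells $E(j, e), \vec q \tto E(j, y)$.
\end{enumerate}
\end{definition}

It is equivalent to require (1) only for $y = 1$, and (3) only for $e = y = 1$,
because a tight-cell in the codomain of a 2-cell can be moved to the domain as a
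companion or conjoint. Colimits are unique up to isomorphism of cocones.

\begin{definition}[{\cite[Definitions 3.2, 3.2$'$ and 4.4]{AM25}}]
Let $f \colon Z \to W$ and $v \colon W \to E$. The \emph{image} of a $p$-cocone
$(w, \theta)$ for $f$ is the $p$-cocone $(vw, v\theta)$ for $vf$, and we call
$(w, \theta)$ a \emph{lift} of its image through $v$. A colimit $p \wc vf$ is
\begin{enumerate}
\item \emph{strictly created} by $v$ if it has exactly one lift, and that lift is
  a colimit;
\item \emph{non-strictly created} by $v$ if $p \wc f$ exists, and a $p$-cocone for
  $f$ is a colimit exactly when its image is.
\end{enumerate}
For $r \colon D \to E$, an \emph{$r$-extension} is a colimit $C(c, 1) \wc r$ with
$c \colon D \to C$. Its creation by $r$ refers to the diagram $f = 1_D$.
\end{definition}

\subsection{Relative adjunctions and algebra objects}

A \emph{$j$-adjunction} $\ell \dashv_j r$ consists of $\ell \colon A \to D$,
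$r \colon D \to E$ and an isomorphism $\sharp \colon D(\ell, 1) \cong E(j, r)$,
with inverse $\flat$. Put
\[
  t := r\ell, \qquad \eta := (1_\ell)^\sharp \in E(j, t), \qquad
  g^\dagger := r(g^\flat) \in E(t, r) \quad\text{for } g \in E(j, r).
\]
By naturality, $h^\sharp = \eta \then r(h)$, and so $\eta \then g^\dagger = g$.
The \emph{induced $j$-monad} $T$ has carrier $t$, unit $\eta$, and extension
operator the restriction of $\dagger$ to $E(j, t)$.

\begin{definition}[{\cite[Definitions 6.1, 6.29 and 6.33]{AM24}}]
An \emph{algebra} is a tight-cell $e \colon Y \to E$ with a 2-cell
$\aop \colon E(j, e) \tto E(t, e)$ such that, for $h \in E(j, t)$ and
$g \in E(j, e)$,
\begin{align}
  \eta \then g^\aop &= g, \tag{A1}\label{A1}\\
  (h \then g^\aop)^\aop &= h^\dagger \then g^\aop. \tag{A2}\label{A2}
\end{align}
A (graded) \emph{morphism} from $(e, \aop)$ to $(e', \aop')$ is a 2-cell
$\epsilon \colon \vec q \tto E(e, e')$ such that
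\begin{equation}
  (g \then \epsilon(\vec z))^{\aop'} = g^\aop \then \epsilon(\vec z).
  \tag{M}\label{M}
\end{equation}
An \emph{algebra object} is an algebra $(u \colon M \to E, \aop_T)$ with the
following properties.
\begin{enumerate}
\item[(U1)] The assignment $w \mapsto (uw, \aop_T(1, w))$ is a bijection from
  tight-cells $Y \to M$ to algebras with domain $Y$. We say that $w$
  \emph{classifies} its algebra.
\item[(U2)] The assignment $\theta \mapsto u\theta$ is a bijection from 2-cells
  $\vec q \tto M(w, w')$ to morphisms $\vec q \tto E(uw, uw')$ between the
  algebras classified by $w$ and $w'$.
\end{enumerate}
\end{definition}

The pair $(r, \dagger)$ is an algebra, since
$(h \then g^\dagger)^\flat = h^\flat \then g^\flat$ by naturality. The
\emph{comparison} $k \colon D \to M$ is the tight-cell that classifies it. Thus
$uk = r$, and $k\ell$ classifies the free algebra $(t, \dagger)$.

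\begin{definition}[{\cite[Definitions 4.1 and 4.1$'$]{AM25}}]
A tight-cell $r$ is \emph{strictly $j$-monadic} if there is a $j$-adjunction
$\ell \dashv_j r$ for which an algebra object exists and $k$ is an isomorphism.
It is \emph{non-strictly $j$-monadic} if the same holds with $k$ an equivalence.
\end{definition}

\section{Transposition and lifting of cocones}
\label{transposition}

Throughout this section we fix a $j$-adjunction $\ell \dashv_j r$. The root $j$ is
arbitrary, and $p$ denotes a loose-cell $Y \lto D$.

\begin{definition}
The \emph{transpose} of a 2-cell $\mu \colon p, \vec q \tto E(r, e)$ is the 2-cell
\[
  \bar\mu \colon p(\ell, 1), \vec q \tto E(j, e), \qquad
  \bar\mu(x, \vec z) := \eta \then \mu(x, \vec z).
\]
A $p$-cocone $(e, \lambda)$ for $r$ is \emph{adjoint} if $\bar\lambda$ is
invertible.
\end{definition}

The name reflects the case $p = C(c, 1)$, in which an invertible transpose is a
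$j$-adjunction $c\ell \dashv_j e$. A cocone isomorphic to an adjoint cocone is
adjoint.

By the Yoneda lemma and the invertibility of $\flat$, the 2-cell
\[
  \pi \colon E(j, r), p \tto p(\ell, 1), \qquad \pi(g, x) := g^\flat \then x
\]
is opcartesian. For every $\mu$ as above, we have
\begin{equation}
  g^\dagger \then \mu(x, \vec z) = \mu(\pi(g, x), \vec z)
  \qquad\text{and}\qquad
  g \then \mu(x, \vec z) = \bar\mu(\pi(g, x), \vec z).
  \label{key}
\end{equation}
The first equation is naturality of $\mu$, and the second is obtained from it by
composing with $\eta$.

\begin{lemma}
\label{criterion}
Let $\aop \colon E(j, e) \tto E(t, e)$ be any 2-cell. A 2-cell
$\mu \colon p, \vec q \tto E(r, e)$ satisfies \eqref{M}, from $(r, \dagger)$ to
$(e, \aop)$, if and only if
\[
  \bar\mu(x, \vec z)^\aop = \mu(x, \vec z) \qquad\text{for } x \in p(\ell, 1).
\]
\end{lemma}

\begin{proof}
By \eqref{key}, equation \eqref{M} is this equation precomposed with the
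opcartesian 2-cell $\pi$.
\end{proof}

\begin{lemma}
\label{absolute}
Every $j$-absolute colimit of $r$ is an adjoint cocone. If $j$ is dense, then
every adjoint cocone is a $j$-absolute colimit.
\end{lemma}

\begin{proof}
Let $(e, \lambda)$ be a $p$-cocone for $r$. By \eqref{key}, the 2-cell
$g \then \lambda(x)$ is $\bar\lambda \circ \pi$. Since $\pi$ is opcartesian, this
composite is left-opcartesian if and only if $\bar\lambda$ is invertible.

It remains to show that an adjoint cocone is a colimit when $j$ is dense. Consider
the following maps between sets of 2-cells.
\[
  \{\vec q \tto E(e, y)\}
  \xrightarrow{\ \epsilon \,\mapsto\, \lambda \then \epsilon\ }
  \{p, \vec q \tto E(r, y)\}
  \xrightarrow{\ \mu \,\mapsto\, \bar\mu\ }
  \{p(\ell, 1), \vec q \tto E(j, y)\}
\]
By \eqref{key}, the second map is a density bijection followed by factorisation
through $\pi$. The composite sends $\epsilon$ to $\bar\lambda \then \epsilon$, so
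it is a density bijection followed by precomposition with the isomorphism
$\bar\lambda$. Both are bijective, and hence so is the first map.
\end{proof}

For the rest of the section, suppose that $T$ has an algebra object
$(u \colon M \to E, \aop_T)$.

\begin{proposition}
\label{lifting}
An adjoint cocone $(e, \lambda)$ for $r = uk$ has exactly one lift through $u$ to
a cocone for $k$. If $(e, \lambda)$ is a colimit, then so is its lift.
\end{proposition}

\begin{proof}
By (U1) and (U2), a lift amounts to an algebra structure $\aop$ on $e$ for which
$\lambda$ satisfies \eqref{M}. By Lemma~\ref{criterion}, exactly one 2-cell $\aop$
makes $\lambda$ satisfy \eqref{M}, namely
\[
  \aop := \lambda(\ell, 1) \circ \bar\lambda^{-1}.
\]
Since $\bar\lambda$ is invertible, an equation in a variable $g \in E(j, e)$ is
equivalent to the one obtained by substituting $\bar\lambda(x)$ for $g$, and
therefore $\lambda(x)$ for $g^\aop$. Equations \eqref{A1}, \eqref{A2}, and
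\eqref{M} for a 2-cell $\epsilon$ into an algebra $(e', \aop')$, become
respectively
\[
  \eta \then \lambda(x) = \bar\lambda(x), \qquad
  (h \then \lambda(x))^\aop = h^\dagger \then \lambda(x), \qquad
  (\bar\lambda(x) \then \epsilon(\vec z))^{\aop'}
    = \lambda(x) \then \epsilon(\vec z).
\]
The first is the definition of $\bar\lambda$. The second is \eqref{M} for
$\lambda$, restricted along $\ell$. So $(e, \aop)$ is an algebra, and there is
exactly one lift $(w, \theta)$.

By Lemma~\ref{criterion}, the third equation says that $\lambda \then \epsilon$ is
a morphism. Thus $\epsilon$ is a morphism if and only if $\lambda \then \epsilon$
is. Now suppose that $(e, \lambda)$ is a colimit, and let $(e', \aop')$ be
classified by a tight-cell $y$ into $M$. The bijection
$\epsilon \mapsto \lambda \then \epsilon$ restricts to a bijection between
morphisms. By (U2), this restriction is the map
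$\delta \mapsto \theta \then \delta$ from 2-cells $\vec q \tto M(w, y)$ to 2-cells
$p, \vec q \tto M(k, y)$. Hence $(w, \theta)$ is a colimit.
\end{proof}

The actions of $r$ and $u$ on homs define two \emph{canonical cocones}
$(r, \rho)$ and $(u, \upsilon)$ for $r$:
\[
  \rho \colon D(1, 1) \tto E(r, r), \quad \rho(h) := r(h);
  \qquad\qquad
  \upsilon \colon M(k, 1) \tto E(r, u), \quad \upsilon(h) := u(h).
\]

\begin{lemma}
\label{canonical}
Both canonical cocones are adjoint.
\end{lemma}

\begin{proof}
The transpose of $\rho$ is $\sharp$. For $\upsilon$, observe that \eqref{A2} says
that $\aop_T \colon E(j, u) \tto E(t, u)$ is a morphism from $(t, \dagger)$ to
$(u, \aop_T)$. By (U2), there is a 2-cell $\sigma \colon E(j, u) \tto M(k\ell, 1)$
with $u(\sigma(g)) = g^{\aop_T}$. Then
$\bar\upsilon(\sigma(g)) = \eta \then g^{\aop_T} = g$. In the other order,
$\upsilon$ is a morphism by (U2), so Lemma~\ref{criterion} gives
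$u(\sigma(\bar\upsilon(h))) = \bar\upsilon(h)^{\aop_T} = u(h)$. Hence
$\sigma(\bar\upsilon(h)) = h$, again by (U2).
\end{proof}

\section{Relative monadicity}
\label{monadicity}

\subsection{Strict relative monadicity}

We begin with the statement that holds for every root. Lifts through $r$ are
understood to be cocones for $1_D$.

\begin{theorem}
\label{any-root}
Let $j$ be any tight-cell, and let $\ell \dashv_j r$ be a $j$-adjunction whose
induced $j$-monad has an algebra object. The following are equivalent.
\begin{enumerate}
\item The comparison $k$ is an isomorphism.
\item Every adjoint cocone has exactly one lift through $r$.
\item Each of the two canonical cocones has exactly one lift through $r$.
\end{enumerate}
\end{theorem}

\begin{proof}
Proposition~\ref{lifting} gives (1)~$\Rightarrow$~(2), and Lemma~\ref{canonical}
gives (2)~$\Rightarrow$~(3). Assume (3), and let $(d, \theta)$ be the lift of
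$(u, \upsilon)$, so that $rd = u$ and $r(\theta(h)) = u(h)$. Both
$(kd, k\theta)$ and $(1_M, \id)$ lift $(u, \upsilon)$ through $u$, so $kd = 1_M$
by Proposition~\ref{lifting}. Put $\theta'(h) := \theta(k(h))$ for
$h \in D(1, 1)$. Both $(dk, \theta')$ and $(1_D, \id)$ lift $(r, \rho)$ through
$r$, so $dk = 1_D$.
\end{proof}

\begin{theorem}[Relative monadicity]
\label{strict}
Suppose that $j \colon A \to E$ is dense. The following are equivalent for a
tight-cell $r \colon D \to E$.
\begin{enumerate}
\item $r$ is strictly $j$-monadic.
\item There is a $j$-adjunction $\ell \dashv_j r$ whose induced $j$-monad has an
  algebra object, and every $j$-absolute $r$-extension is strictly created by $r$.
\end{enumerate}
\end{theorem}

\begin{proof}
If $k$ is an isomorphism, then $r = uk$ strictly creates every $j$-absolute
colimit $p \wc r$, by Lemma~\ref{absolute} and Proposition~\ref{lifting}.
Conversely, by Lemmas~\ref{absolute} and~\ref{canonical}, the canonical cocones
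are $j$-absolute $r$-extensions, along $1_D$ and $k$. Under (2) they lift
uniquely, and Theorem~\ref{any-root} applies.
\end{proof}

\begin{remark}
When $j$ is not dense, an adjoint cocone need not be a colimit. For example, if
$A$ is the empty category, then every cocone is adjoint. This is why creation of
colimits does not suffice for that root \cite[Remark~4.9]{AM25}, whereas
condition~(2) of Theorem~\ref{any-root} does.
\end{remark}

\subsection{Non-strict relative monadicity}

The same two cocones give the non-strict theorem. Uniqueness of colimits takes the
place of uniqueness of lifts.

\begin{nonstrict}
Suppose that $j \colon A \to E$ is dense. The following are equivalent for a
tight-cell $r \colon D \to E$.
\begin{enumerate}
\item $r$ is non-strictly $j$-monadic.
\item There is a $j$-adjunction $\ell \dashv_j r$ whose induced $j$-monad has an
  algebra object, and every $j$-absolute $r$-extension is non-strictly created
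  by~$r$.
\end{enumerate}
\end{nonstrict}

\begin{proof}
Suppose that $k$ is an equivalence and that $r$ has a $j$-absolute colimit
weighted by $p$. By Lemma~\ref{absolute}, all colimiting $p$-cocones for $r$ are
adjoint. By Proposition~\ref{lifting}, $p \wc k$ exists and is preserved by $u$.
Moreover, a $p$-cocone for $k$ whose image is a colimit is the unique lift of that
image, and so is a colimit. Thus $u$ non-strictly creates $p \wc r$. An
equivalence preserves and reflects both colimits and their existence, so $r = uk$
non-strictly creates $p \wc r$ too.

Conversely, assume (2). As before, the canonical cocones are $j$-absolute
$r$-extensions. Hence there is a colimit $(d, \theta)$ of $1_D$ weighted by
$M(k, 1)$, whose image $(rd, r\theta)$ is a colimit and so is isomorphic to
$(u, \upsilon)$. The cocones $(kd, k\theta)$ and $(1_M, \id)$ are therefore lifts
through $u$ of adjoint colimiting cocones. By Proposition~\ref{lifting}, both are
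colimits $M(k, 1) \wc k$, so $kd \cong 1_M$.

Put $\theta'(h) := \theta(k(h))$. Restricting the isomorphism
$(rd, r\theta) \cong (u, \upsilon)$ along $k$ shows that the image of
$(dk, \theta')$ under $r$ is isomorphic to $(r, \rho)$, which is the image of
$(1_D, \id)$. Since $r$ non-strictly creates this colimit, both cocones are
colimits $D(1, 1) \wc 1_D$, so $dk \cong 1_D$.
\end{proof}

\section{Arbitrary diagrams and enriched relative monadicity}
\label{diagrams}

We now turn to $j$-absolute colimits of diagrams other than $r$. Here there is no
transpose to invert, and we follow the argument of
\cite[Proposition~3.4]{AM25}. One step of that argument needs a further
hypothesis. Recall that a \emph{right lift} of $s$ through $q$ is a loose-cell
$s'$ with a 2-cell $q, s' \tto s$ that induces bijections between 2-cells
$\vec q \tto s'$ and 2-cells $q, \vec q \tto s$.

\begin{corollary}
\label{all-colimits}
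Let $j \colon A \to E$ be dense, and let $\ell \dashv_j r$ induce a $j$-monad with
an algebra object. If $r$ (non)strictly creates $j$-absolute colimits, then it is
(non)strictly $j$-monadic. The converse holds under either of the following
hypotheses.
\begin{enumerate}
\item[(a)] Left-opcartesian 2-cells are opcartesian, as they are when all
  loose-composites exist.
\item[(b)] Every loose-cell $Y \lto A$ has a right lift through every loose-cell
  $A \lto A$.
\end{enumerate}
\end{corollary}

\begin{proof}
The first claim is contained in Theorems~\ref{strict} and~\ref{strict}$'$. For the
converse, it is enough to show that $u$ strictly creates $j$-absolute colimits,
since creation then passes to $r$ as in the proofs of those theorems.

Let $f \colon Z \to M$, and let $(e, \lambda)$ be a $j$-absolute colimit
$p \wc uf$, so that $\omega(g, x) := g \then \lambda(x)$ is left-opcartesian. A
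lift is an algebra structure $\aop$ on $e$ with
$\omega(g, x)^\aop = g^{\aop_T} \then \lambda(x)$, and this equation determines a
unique 2-cell $\aop$. After precomposition with $\omega$, the law \eqref{A1}
follows from that for $\aop_T$, and \eqref{M} for a 2-cell $\epsilon$ out of
$(e, \aop)$ becomes \eqref{M} for $\lambda \then \epsilon$. For \eqref{A2}, we have
\[
  (h \then \omega(g, x)^\aop)^\aop
  = (h \then g^{\aop_T})^{\aop_T} \then \lambda(x)
  = h^\dagger \then g^{\aop_T} \then \lambda(x)
  = h^\dagger \then \omega(g, x)^\aop.
\]
Here we must cancel $\omega$ with the variable $h \in E(j, t)$ standing to its
left. Under (a) this is allowed. Under (b), we first pass to 2-cells into the right
lift of $E(t, e)$ through $E(j, t)$, which removes $h$. So the lift exists
uniquely, and it is a colimit by the last paragraph of the proof of
Proposition~\ref{lifting}.
\end{proof}

Let $\V$ be a complete, left- and right-closed monoidal category, and let
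$j \colon A \to E$ be a dense $\V$-functor with $A$ small. Then (b) holds, the
right lifts being given by ends over $A$. Moreover, every $j$-monad has an algebra
object \cite[Corollary~8.20]{AM24}, and a colimit is $j$-absolute exactly when the
nerve of $j$ preserves it \cite[Lemma~8.10]{AM24}. We thus recover
\cite[Theorem~5.2]{AM25}: the (non)strictly $j$-monadic $\V$-functors are the right
$j$-adjoints that (non)strictly create the colimits preserved by the nerve.

\subsection{An example}

With left-opcartesian 2-cells defined as in Section~\ref{prerequisites}, the
converse in Corollary~\ref{all-colimits} does not hold in every virtual equipment.
Some such hypothesis should therefore be added to
\cite[Proposition~3.4 and Corollary~4.8]{AM25}. The proof of the main theorem there
applies that proposition only when the 2-cell in question is opcartesian.

\begin{example}
\label{bands}
A \emph{rectangular band} is a semigroup satisfying $aa = a$ and $abc = ac$. It is
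\emph{left-zero} if $ab = a$, and \emph{right-zero} if $ab = b$. Let $E$ be the
category of finite sets, and let $u \colon M \to E$ be the forgetful functor from
finite rectangular bands. These are the algebras for a monad $X \mapsto X^2$.

Let $Z$ be the poset of nonempty proper subsets of $P = \{1, 2, 3\}$. Define
$f \colon Z \to M$ by making $\{1, 2\}$ left-zero, and $\{1, 3\}$ and $\{2, 3\}$
right-zero. The inclusions exhibit $P$ as the colimit of $uf$. The functor
$X \mapsto X^2$ preserves this colimit, since each pair of elements lies in a least
member of $Z$. However, no rectangular band structure on $P$ makes the inclusions
homomorphisms: we would have $(1 \cdot 3) \cdot 2 = 2$ and $1 \cdot 2 = 1$.

Let $A$ be a second copy of $E$. Let $j \colon A \to E$ be the identity functor and
$t \colon A \to E$ the squaring functor, which carries a $j$-monad $T$. Define $\X$
as follows.
\begin{itemize}
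\item The objects are $A$, $E$, $M$, $Z$ and the terminal category $\mathbf 1$.
\item The tight-cells into $E$ are $1_E$, $j$, $t$, $u$, $uf$ and
  $P \colon \mathbf 1 \to E$. Those into $M$ are all functors $v$ for which $uv$ is
  on this list. Those into $A$, $Z$ and $\mathbf 1$ are the identities.
\item The loose-cells are the distributors $B(v, v')$ for tight-cells $v$ and $v'$,
  together with the terminal weight $p \colon \mathbf 1 \lto Z$.
\item The 2-cells are all the natural transformations with these boundaries.
\end{itemize}
The tight-cells are closed under composition and the loose-cells under
restriction, so $\X$ is a virtual equipment. The density of $j$ and the colimit
$P = p \wc uf$ are inherited from categories. Every $T$-algebra in $\X$ is
classified by a tight-cell of $\X$, so $u$ is an algebra object and is strictly
$j$-monadic. By the previous paragraph, $u$ creates $P$ in neither sense.

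We claim that $P$ is nevertheless $j$-absolute in $\X$. Every loose-cell into $A$
has the form $B(v, v')$ for a tight-cell $v \colon A \to B$. By the ordinary Yoneda
lemma, it suffices to show that each such $v$, viewed as a functor on finite sets,
preserves the colimit $P$. We know this for $1_A$, $j$ and $t$, so let $B = M$.
Each coordinate of the multiplication on $vX$ is natural in $X$, and hence is a
projection. By idempotence, either $v$ is isomorphic to the free functor, or all
$vX$ are left-zero, or all $vX$ are right-zero. The free functor preserves
colimits. In the left-zero case, a cocone with vertex $N$ induces a unique function
$\phi \colon uvP \to uN$, since $uv$ is $j$ or $t$. The relation $ab = a$ is an
equivalence relation on $N$, and it relates any two elements coming from the same
member of $Z$. As $Z$ is connected and its members are nonempty, it relates any two
elements in the image of $\phi$. So $\phi$ is a homomorphism. The right-zero case
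is symmetric.
\end{example}

\end{document}
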